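\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\SU}{\mathscr{U}}
\newcommand{\SV}{\mathscr{V}}
\newcommand{\CA}{\mathcal{A}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Density of monochromatic paths in infinite complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Split the positive integers into two infinite sets and color the edges between them with $r$ colors. How large can we guarantee the upper density of a monochromatic path to be? Day and Lo conjectured that the answer is $1/r$, and they proved a lower bound of $1/(2r-3)$ for $r\ge 3$.

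We disprove their conjecture for every $r\geq 9$ by giving a coloring in which all monochromatic paths have upper density at most $1/(2r-8)$. We then show that both terms of this denominator are correct for large $r$: every $r$-coloring contains a monochromatic path of upper density at least $1/(2r-8+O(r^{-1/3}))$.
\end{abstract}

\section{Introduction}

Let $\NN$ be the set of positive integers and $K_\NN$ the complete graph on $\NN$. For a partition of $\NN$ into two infinite sets $V$ and $W$, which we call the \emph{sides}, let $K_{V,W}$ be the complete bipartite graph between them. An \emph{$r$-coloring} of a graph assigns one of the colors $1,\dots,r$ to each edge. The \emph{upper density} of $A\subseteq\NN$ is
\[
  \bar d(A)=\limsup_{n\to\infty}\frac{|A\cap\{1,\dots,n\}|}{n},
\]
and the upper density of a path is that of its vertex set.

Rado \cite{R} partitioned every $r$-colored $K_\NN$ into at most $r$ monochromatic paths, one of which must have upper density at least $1/r$. Erd\H{o}s and Galvin \cite{EG} showed that for two colors the best constant lies between $2/3$ and $8/9$. DeBiasio and McKenney \cite{DM} raised the lower bound to $3/4$, and after a further improvement by Lo, Sanhueza-Matamala, and Wang \cite{LSW}, the constant was shown to be $(12+\sqrt8)/17$ by Corsten, DeBiasio, Lamaison, and Lang \cite{CDLL}. This paper is about the corresponding problem for $K_{V,W}$.

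\subsection{Paths in bipartite graphs}

Let $\phi_r$ be the infimum, over all partitions $\{V,W\}$ and all $r$-colorings of $K_{V,W}$, of
\[
  \sup\{\bar d(P): P\text{ is a monochromatic path}\}.
\]
Soukup \cite[Theorem 2.4.1]{S} partitioned every $r$-colored $K_{V,W}$ into at most $2r-1$ monochromatic paths, so $\phi_r\ge 1/(2r-1)$. A blow-up of a proper $r$-coloring of $K_{r,r}$ gives $\phi_r\le 1/r$. Corsten, DeBiasio, and McKenney \cite{CDM} and Day and Lo \cite{DL} showed that $\phi_2=1/2$. For more colors, the best previous bounds were the following.

\begin{theorem}[Day, Lo \cite{DL}]\label{thm:DL}
For all $r\ge3$, we have $\frac1{2r-3}\le\phi_r\le\frac1r$.
\end{theorem}

Thus the upper bound is correct for $r\le 3$, and Day and Lo proposed that it always is.

\begin{conjecture}[Day, Lo \cite{DL}]\label{con:DL}
Every $r$-coloring of $K_{V,W}$ contains a monochromatic path $P$ with $\bar d(P)\ge 1/r$.
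\end{conjecture}

Part of the interest in this conjecture comes from a reduction in \cite{DL}, which turns a lower bound for $r$-colorings of $K_{V,W}$ into the same bound for $(r+1)$-colorings of $K_\NN$. Our first result shows that Conjecture \ref{con:DL} fails for all $r\ge 9$.

\begin{theorem}\label{thm:upper}
Let $r\ge5$, and let $V$ and $W$ be the odd and the even positive integers. There is an $r$-coloring of $K_{V,W}$ in which every monochromatic path $P$ has $\bar d(P)\le\frac1{2r-8}$.
\end{theorem}

Our second result, whose proof takes up most of the paper, improves the lower bound in Theorem \ref{thm:DL} for large $r$. It shows that the constant $8$ cannot be replaced by any smaller number.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c$ such that for all $0<\gamma\le1$ and $r\ge c/\gamma^3$, every $r$-coloring of any $K_{V,W}$ contains a monochromatic path $P$ with $\bar d(P)\ge\frac1{2r-8+\gamma}$.
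\end{theorem}

\begin{corollary}
For $r\ge 5$, we have $2r-8\le 1/\phi_r\le 2r-8+O(r^{-1/3})$.
\end{corollary}

\subsection{Methods}

We build on the approach of DeBiasio and McKenney \cite{DM}, who did not consider the bipartite problem. They color the vertices so that any two of the same color can be joined by a path of that color avoiding any given finite set. They then find dense path forests with suitably colored endpoints in finite intervals, and join these into one path. Such vertex colorings go back to \cite{R} and \cite{EG}, and they are obtained from ultrafilters in \cite{ESSS,DM,CDM,DL}. We produce the path forests from the regularity lemma and K\H{o}nig's theorem, in the spirit of \cite{L} and \cite{CDLL}.

The main new step is to replace a single vertex coloring by one finite family of sets which approximately describes all ultrafilter colorings, on all long initial segments of $\NN$ at once. This lets us count the colors that each vertex wastes, and compare these counts on different initial segments.

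The coloring in Theorem \ref{thm:upper} combines fast growing intervals, as used in \cite{EG,DM}, with an incidence coloring of $K_{m,m}$ with $m+2$ colors. Incidence colorings, and this bound for $K_{m,m}$, are due to Brualdi and Quinn Massey \cite{BM}.

\section{Notation and outline}

For a real number $x$, let $[x]=\{v\in\NN: v\le x\}$. Given an $r$-coloring, $G_i$ is the graph on $\NN$ formed by the edges of color $i$. An \emph{$i$-neighbor} is a neighbor in $G_i$. In the proofs, the notation $o(\cdot)$ and the words ``large $n$'' refer to $n\to\infty$ with the coloring and all other parameters fixed.

All ultrafilters are nonprincipal ultrafilters on $\NN$. For an ultrafilter $\SU$, let
\[
  d_\SU(X)=\lim_{n\to\SU}\frac{|X\cap[n]|}{n}.
\]
This is a finitely additive probability measure on the subsets of $\NN$, and it vanishes on finite sets.

Section \ref{sec:example} contains the example which proves Theorem \ref{thm:upper}. Section \ref{sec:lower} contains the proof of Theorem \ref{thm:lower}. The questions which remain are collected in Section \ref{sec:open}.

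\section{Example}\label{sec:example}

Theorem \ref{thm:upper} is the case $\bar d(V)=\bar d(W)=1/2$ of the following.

\begin{example}\label{ex:main}
For all $r\ge5$ and every $K_{V,W}$, there is an $r$-coloring in which every monochromatic path has upper density at most $\max\{\bar d(V),\bar d(W)\}/(r-4)$.
\end{example}

\begin{proof}
Let $m=r-4$. Distribute the elements of $V$, in increasing order, cyclically among sets $X_1,\dots,X_m$. Do the same with $W$ to get $Y_1,\dots,Y_m$. Then $\bar d(X_a)=\bar d(V)/m$ and $\bar d(Y_a)=\bar d(W)/m$ for all $a\in[m]$. Partition $\NN$ into consecutive intervals $I_0,I_1,\dots$ such that $b_t=\max I_t$ satisfies $b_t/b_{t+1}\to0$.

Consider an edge $uv$ with $u<v$, where $u\in I_s$ and $v\in I_t$. If $t-s\le1$, give it color $m+3$ when $s$ is even and color $m+4$ when $s$ is odd. If $t-s\ge2$, let $a$ and $b$ be such that $u\in X_a\cup Y_a$ and $v\in X_b\cup Y_b$, and give $uv$ the color
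\[
  \begin{cases}
    a & \text{if } a\ne b,\\
    m+1 & \text{if } a=b \text{ and } u\in V,\\
    m+2 & \text{if } a=b \text{ and } u\in W.
  \end{cases}
\]

Each component of color $m+3$ or $m+4$ lies in some $I_s\cup I_{s+1}$, so these colors contain no infinite path. Direct every other edge from its smaller endpoint to its larger one. An edge of color $a\le m$ goes from $X_a$ to $W\setminus Y_a$ or from $Y_a$ to $V\setminus X_a$, and edges of these two kinds share no vertex. An edge of color $m+1$ goes from some $X_a$ to $Y_a$, and an edge of color $m+2$ goes from some $Y_a$ to $X_a$.

Hence for every infinite monochromatic path $P$ there is a set $A\in\{X_1,\dots,X_m,Y_1,\dots,Y_m\}$ containing the smaller endpoint of every edge of $P$. If $n\in I_t$ with $t\ge2$, then each vertex of $P$ in $[n]\setminus A$ is adjacent on $P$ to a vertex of $[b_{t-2}]$. There are at most $2b_{t-2}=o(n)$ such vertices, so $\bar d(P)\le\bar d(A)$.
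\end{proof}

In this example, each vertex has four colors which do not join it to much earlier vertices. Two are used towards much later vertices, and two are reserved for nearby vertices. The proof of Theorem \ref{thm:lower} shows that both kinds of waste are forced.

\section{Upper density of paths}\label{sec:lower}

We now prove Theorem \ref{thm:lower}. The lemmas of Section \ref{sec:general} hold for any number of colors. In Section \ref{sec:specific} we apply them to a supposed counterexample, and in Section \ref{sec:main} we reach a contradiction.

\subsection{General lemmas}\label{sec:general}

Fix an $r$-coloring of $K_{V,W}$.

\begin{definition}
A set $A\subseteq\NN$ is \emph{$i$-linked} if for all distinct $u,v\in A$ and every finite $F\subseteq\NN$, there is a $u,v$-path in $G_i$ with no interior vertex in $F$.
\end{definition}

By Zorn's lemma, every $i$-linked set lies in a maximal one. Two distinct maximal $i$-linked sets $A,A'$ are separated by a finite set. Indeed, since $A\cup A'$ is not $i$-linked, there are $a\in A$, $a'\in A'$, and a finite $F\subseteq\NN\setminus\{a,a'\}$ such that $a$ and $a'$ lie in different components of $G_i-F$. These components contain $A\setminus F$ and $A'\setminus F$ respectively. In particular, $A\cap A'$ is finite.

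\begin{lemma}\label{lem:hulls}
For every $\eta>0$ there are a finite set $S$ and a finite family of sets $C\subseteq\NN\setminus S$, called \emph{hulls}, each equipped with a color and a \emph{core} $A_C\subseteq C$, such that the following hold.
\begin{enumerate}
\item If $C$ has color $i$, then $A_C$ is infinite and $i$-linked. For every $L$, all but finitely many $v\in C\setminus A_C$ have at least $L$ $i$-neighbors in $A_C\cap[\sqrt v]$.
\item For $C$ of color $i$, let $\widehat C$ consist of $C$ and its neighbors in $G_i-S$. The sets $\widehat C$ belonging to hulls of the same color are pairwise disjoint.
\item There is $n_0$ such that for all $n\ge n_0$ and all $v\notin S$, the set $\bigcup_{C\ni v}A_C$ contains all but at most $\eta n$ of the vertices of $[n]$ on the side opposite to $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an ultrafilter $\SU$, let $\CA_\SU$ be the family of pairs $(i,A)$ such that $A$ is a maximal $i$-linked set with $d_\SU(A)\ge\eta/(2r)$. Sets of the same color have finite intersections, so $\CA_\SU$ is finite. Say that $v$ is \emph{$L$-attached} to $(i,A)$ if it has at least $L$ $i$-neighbors in $A\cap[\sqrt v]$.

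\begin{claim}\label{cl:attach}
Fix $\SU$ and $L$. For all but finitely many $v$, the members of $\CA_\SU$ to which $v$ is $L$-attached cover the side opposite to $v$, apart from a set of $d_\SU$-measure at most $\eta/2$.
\end{claim}

\begin{proof}
Suppose that this fails for all vertices of an infinite set $Y$, say $Y\subseteq W$. Take an ultrafilter $\SV$ containing $Y$. Let $V_i$ be the set of $x\in V$ whose set of $i$-neighbors belongs to $\SV$. The sets $V_1,\dots,V_r$ partition $V$. Any two vertices of $V_i$ have infinitely many common $i$-neighbors, so $V_i$ is $i$-linked.

Let $J=\{i: d_\SU(V_i)\ge\eta/(2r)\}$. For each $i\in J$, the set $V_i$ is infinite and lies in a member of $\CA_\SU$ of color $i$. Choose $L$ vertices from each of these sets $V_i$. Since $\SV$ is closed under finite intersections, infinitely many $y\in Y$ are joined in color $i$ to all the chosen vertices of $V_i$, for every $i\in J$. A large enough such $y$ is $L$-attached to all of the corresponding members of $\CA_\SU$. They cover $\bigcup_{i\in J}V_i$, whose complement in $V$ has measure at most $\eta/2$. This contradicts $y\in Y$.
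\end{proof}

Let $M_\SU$ be the set of $n$ such that $|X\cap[n]|/n<d_\SU(X)+\eta/4$ for every $X$ in the finite Boolean algebra generated by $V$ and the sets in $\CA_\SU$. Then $M_\SU\in\SU$. Finitely many of the sets $M_\SU$ cover a cofinite subset of $\NN$. Otherwise their complements and the cofinite sets would all lie in one ultrafilter $\SU$, contradicting $M_\SU\in\SU$. Fix such a finite collection of ultrafilters, and let $\CA$ be the union of their families $\CA_\SU$.

Choose $L(v)\to\infty$ so slowly that, for all large $v$, the conclusion of Claim \ref{cl:attach} holds for $v$ with $L=L(v)$ and each of the chosen ultrafilters. Let $S_0$ be a finite set which separates every two members of $\CA$ of the same color, in that color. Let $S$ consist of $S_0$, the finitely many $v$ for which the conclusion just mentioned fails, and all $v$ with $L(v)\le|S_0|$. For each $(i,A)\in\CA$, define a hull of color $i$ by
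\[
  A_C=A\setminus S,\qquad C=A_C\cup\{v\notin S: v\text{ is $L(v)$-attached to }(i,A)\}.
\]

Property (i) holds because $L(v)\to\infty$. The set $\widehat C$ lies in the component of $G_i-S_0$ containing $A\setminus S_0$, which gives (ii). Every large $n$ lies in $M_\SU$ for one of the chosen ultrafilters. For this $n$, the number of uncovered vertices in (iii) is at most $3\eta n/4+|S|\le\eta n$.
\end{proof}

Fix a family of hulls as in Lemma \ref{lem:hulls}. The next lemma is the joining argument from the proof of the $3/4$ bound in \cite{DM}, adapted to hulls.

\begin{lemma}\label{lem:join}
Let $C$ be a hull of color $i$ and let $t\in\NN$. Suppose that for infinitely many $N$ we are given a union $F_N$ of at most $t$ disjoint nontrivial paths of color $i$ in $[N]\setminus[\sqrt N]$, with all endpoints in $C$. Then some path of color $i$ contains $A_C$ and infinitely many of the $F_N$. In particular, taking each $F_N$ to be empty, some path of color $i$ contains $A_C$.
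\end{lemma}

\begin{proof}
Start with one vertex of $A_C$, and suppose that we have built a finite path $P$ ending in $A_C$. Take one of the given $N$ so large that $V(P)\subseteq[\sqrt N]$ and every $v\in C\setminus A_C$ with $v>\sqrt N$ has more than $|V(P)|+2t$ $i$-neighbors in $A_C\cap[\sqrt v]$. At each endpoint of $F_N$ outside $A_C$, append an unused $i$-neighbor in $A_C\cap[\sqrt N]$. The resulting paths are disjoint from each other and from $P$, and their endpoints lie in $A_C$.

Since $A_C$ is $i$-linked, we can join these paths to $P$ one after another, using new interior vertices each time. We then continue to the least vertex of $A_C$ not yet used. Repeating this step gives the required path.
\end{proof}

We use Szemer\'edi's regularity lemma \cite{Sz} in the following standard form. It combines a regular partition refining a given partition with the fact that a dense regular pair has an almost spanning path (see \cite{KS,L}).

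\begin{lemma}\label{lem:reg}
For every $\xi>0$ there is $t$ such that the following holds for every graph $H$ of sufficiently large order $h$ whose vertices are partitioned into at most $16$ cells. There are at most $t$ disjoint sets of the same size $m\ge h/(2t)$, called clusters, each inside one cell, and a graph $\Gamma$ on the clusters, such that
\begin{enumerate}
\item all but at most $\xi h^2$ edges of $H$ join two clusters which are adjacent in $\Gamma$, and
\item for every edge $QQ'$ of $\Gamma$, the bipartite graph $H[Q,Q']$ contains a path which misses at most $\xi m$ vertices of each of $Q$ and $Q'$.
\end{enumerate}
\end{lemma}

If a core is nearly as dense as a path is allowed to be, then few further vertices can be added to it. By K\H{o}nig's theorem, this gives a small set meeting almost all of the edges which could be used to add them.

\begin{lemma}\label{lem:cover}
Suppose that every monochromatic path has upper density less than $1/T$. Let $C$ be a hull of color $i$ and let $R\in\NN$. Let $H_n$ be the graph on $[Rn]$ formed by the edges of color $i$ which meet both $C$ and $[n]\setminus A_C$. For all large $n$ there is a set $Z\subseteq[Rn]$ with
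\[
  |Z|\le n/T-|A_C\cap[n]|
\]
which meets all but $o(n^2)$ edges of $H_n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:join} we have $\bar d(A_C)<1/T$, so the right side is positive for large $n$. Fix $0<\xi<1/2$ and let $N=Rn$. Apply Lemma \ref{lem:reg} to $H_n-[\sqrt N]$, with cells determined by membership in $V$, $C$, $A_C$, and $[n]$. The graph $\Gamma$ is bipartite, so by K\H{o}nig's theorem it has a matching and a vertex cover of the same size $\nu$. Let $Z$ be the union of the clusters in the cover. Then $|Z|=\nu m$, and $Z$ meets all but at most $2\xi N^2$ edges of $H_n$.

For each edge of the matching, at least one of its clusters lies in $C$ and at least one lies in $[n]\setminus A_C$. Take the path given by Lemma \ref{lem:reg}(ii), and delete at most two vertices so that both of its endpoints lie in $C$. The union $F_N$ of these paths contains at least $|Z|-\xi N-2t$ vertices of $[n]\setminus A_C$.

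If $|Z|>n/T-|A_C\cap[n]|+2\xi N$ for infinitely many $n$, then Lemma \ref{lem:join} gives a path of upper density at least $1/T$. So for large $n$ we can reach the required size by deleting at most $2\xi N+1$ vertices from $Z$. At most $5\xi N^2$ edges of $H_n$ then avoid $Z$. Since $\xi$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Specific lemmas}\label{sec:specific}

For the rest of Section \ref{sec:lower}, let $0<\gamma\le1$ and $r\ge c/\gamma^3$, where $c$ is a sufficiently large absolute constant. Set
\[
  \ep=\gamma/20\qquad\text{and}\qquad T=2r-8+\gamma.
\]
Suppose that we have an $r$-coloring of $K_{V,W}$ in which every monochromatic path has upper density less than $1/T$. Apply Lemma \ref{lem:hulls} with $\eta=\ep/T$. From now on we discard the finite set $S$, and write $V$ and $W$ for what remains of the two sides.

At \emph{scale} $n$, give each vertex weight $T/n$ and each pair of vertices weight $(T/n)^2$. Write
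\[
  w_n(X)=T|X|/n\qquad\text{and}\qquad \mu_n(X)=w_n(X\cap[n]).
\]
All scales below are assumed to be large. For a hull $C$, let $\alpha_C(n)=\mu_n(A_C\cap V)$ and $\beta_C(n)=\mu_n(A_C\cap W)$. We omit $n$ when only one scale is involved. Lemma \ref{lem:join} gives
\begin{equation}\label{eq:cap}
  \alpha_C+\beta_C\le1.
\end{equation}

\begin{definition}
A vertex is \emph{$i$-free} if it lies in no hull of color $i$. An edge of color $i$ is \emph{tied} if at least one of its endpoints is not $i$-free. The \emph{loss} of $v$ in color $i$ at a given scale is
\[
  \ell_i(v)=
  \begin{cases}
    1-\beta_C & \text{if $v\in V$ lies in a hull $C$ of color $i$},\\
    1-\alpha_C & \text{if $v\in W$ lies in a hull $C$ of color $i$},\\
    1 & \text{if $v$ is $i$-free}.
  \end{cases}
\]
Let $\ell(v)=\sum_{i=1}^r\ell_i(v)$.
\end{definition}

Being free or tied does not depend on the scale. Losses are nonnegative, and they are defined at scale $n$ even for vertices larger than $n$.

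For $x\in V$ and $y\in W$, Lemma \ref{lem:hulls}(iii) gives $\ell(x)\le r-\mu_n(W)+\ep$ and $\ell(y)\le r-\mu_n(V)+\ep$. Also $\mu_n(V)+\mu_n(W)\ge T-\ep$. Therefore
\begin{equation}\label{eq:loss}
  \ell(x)+\ell(y)\le 2r-T+3\ep=8-17\ep\qquad\text{for all }x\in V,\ y\in W.
\end{equation}
In particular, every vertex has loss at most $8$, and so is free in at most $8$ colors. The same inequalities give $\mu_n(V),\mu_n(W)\le r+\ep$, and hence
\begin{equation}\label{eq:sides}
  \mu_n(V),\ \mu_n(W)\ge r-9\ge r/2.
\end{equation}

We first bound the weight of the tied edges. It will be important that the coefficient of $w_n(Y)$ does not depend on $R$.

\begin{lemma}\label{lem:tied}
Fix $R\in\NN$ and let $n$ be large. If $X\subseteq[Rn]$ and $Y\subseteq[n]$ lie on opposite sides, then at scale $n$ the tied edges between $X$ and $Y$ have total weight at most
\[
  12\,w_n(Y)+20R\,w_n(X)+1.
\]
\end{lemma}

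\begin{proof}
By symmetry, assume that $X\subseteq V$ and $Y\subseteq W$. Write $w=w_n$ and $N=Rn$. For each hull $C$, let $Z_C$ be given by Lemma \ref{lem:cover}, and let $Z'_C$ be given by the same lemma with $N$ and $1$ in place of $n$ and $R$. Every edge in the color of $C$ which meets $C$ and avoids $S$ lies in $\widehat C$, so we may intersect both sets with $\widehat C$. We have
\[
  w(Z_C)\le1-\alpha_C(n)-\beta_C(n),\qquad w(Z'_C)\le R\bigl(1-\alpha_C(N)-\beta_C(N)\bigr).
\]
Set $X_C=X\cap(A_C\cup Z'_C)$ and $Y_C=Y\cap A_C$.

A tied edge $xy$ with $x\in X$ and $y\in Y$ meets a hull $C$ of its own color and lies in $\widehat C$. With $o(n^2)$ exceptions in total, it meets $Z_C$ if $y\notin A_C$, and it meets $Z'_C$ if $x\notin A_C$. The exceptions have weight at most $1$. Every other such edge satisfies one of
\[
  \text{(a) } x\in Z_C,\qquad \text{(b) } y\in Z_C\cup Z'_C,\qquad \text{(c) } x\in X_C\text{ and }y\in Y_C.
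\]

By Lemma \ref{lem:hulls}(ii), a vertex lies in at most one set $\widehat C$ of each color, and the vertices of $\widehat C\setminus C$ are free in the color of $C$. So at either scale, a vertex of $\widehat C\cap V$ loses at least $1-\beta_C$ in that color, and a vertex of $\widehat C\cap W$ loses at least $1-\alpha_C$. Thus every vertex $v$ satisfies
\[
  \sum_{C:\,v\in\widehat C}w(Z_C)\le8\qquad\text{and}\qquad\sum_{C:\,v\in\widehat C}w(Z'_C)\le8R.
\]
Summing over $y\in Y$, the edges of type (a) have weight at most $8w(Y)$. Summing over $x\in X$, those of type (b) have weight at most $8(1+R)w(X)$.

For type (c), note that $w(X_C)\le R(1-\beta_C(N))$ and $w(Y_C)\le1-\alpha_C(n)$. Hence $\sum_{C:\,x\in X_C}w(X_C)\le8R$ for each $x\in X$, and $\sum_{C:\,y\in Y_C}w(Y_C)\le8$ for each $y\in Y$. It follows that
\[
  \sum_Cw(X_C)w(Y_C)\le\frac12\sum_C\bigl(w(X_C)^2+w(Y_C)^2\bigr)\le4R\,w(X)+4w(Y).
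\]
Adding these bounds proves the lemma.
\end{proof}

Taking $R=1$, we find that
\begin{equation}\label{eq:tied}
  \text{the tied edges inside $[n]$ have weight at most $20T+1\le40r$ at scale $n$.}
\end{equation}
If a vertex is free in no color, then all of its edges are tied. So by \eqref{eq:sides},
\begin{equation}\label{eq:nofree}
  \text{on each side, the vertices of $[n]$ which are free in no color have weight at most $80$.}
\end{equation}

Next we show that hulls alone account for almost half of the loss allowed by \eqref{eq:loss}.

\begin{lemma}\label{lem:four}
Let $V'\subseteq V\cap[n]$ and $W'\subseteq W\cap[n]$ satisfy $\mu_n(V\setminus V'),\,\mu_n(W\setminus W')\le\ep r/100$. Call a hull \emph{relevant} if it meets both $V'$ and $W'$. Let $\lambda(v)$ be the total loss of $v$ at scale $n$ in the colors of the relevant hulls containing $v$. Then there are $x\in V'$ and $y\in W'$ with
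\[
  \lambda(x)+\lambda(y)\ge4-14\ep.
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu_n$ and fix $y_0\in W'$. In all but at most $8/\ep$ colors, $y_0$ lies in a hull $C$ with $\alpha_C\ge1-\ep$. By \eqref{eq:cap}, a vertex of $V$ loses at least $1/2$ in each such hull containing it, so it lies in at most $16$ of them. Thus at most $16r/100$ of these hulls have $\mu(A_C\cap(V\setminus V'))>\ep$.

The same argument applies to a vertex of $V'$. Since $2(8/\ep+16r/100)<r$, there are relevant hulls $C$ and $D$ of the same color $j$ such that
\[
  X=A_C\cap V'\qquad\text{and}\qquad Y=A_D\cap W'
\]
both have weight between $1-2\ep$ and $1$, and $\alpha_C,\beta_D\ge1-\ep$. By \eqref{eq:cap}, we have $C\ne D$, and every vertex of $X\cup Y$ loses at least $1-\ep$ in color $j$.

A hull $E$ containing both $x\in X$ and $y\in Y$ is relevant, and its color is not $j$. It contributes $(1-\beta_E)+(1-\alpha_E)\ge1$ to $\lambda(x)+\lambda(y)$. If some such pair lies in two hulls, then $\lambda(x)+\lambda(y)\ge4-2\ep$ and we are done. Assume therefore that each pair lies in at most one hull.

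By Lemma \ref{lem:hulls}(iii), for all pairs $(x,y)\in X\times Y$ outside a set of weight at most $2\ep$, there are hulls $E$ and $E'$ with
\[
  x\in A_E,\quad y\in E\qquad\text{and}\qquad y\in A_{E'},\quad x\in E'.
\]
Our assumption forces $E=E'$, so $x,y\in A_E$. For each hull $E$ whose core meets both $X$ and $Y$, let $p_E=\mu(A_E\cap X)$ and $q_E=\mu(A_E\cap Y)$. We have shown that
\[
  \sum_Ep_Eq_E\ge(1-2\ep)^2-2\ep\ge1-6\ep.
\]
A vertex of $A_E\cap X$ loses $1-\beta_E\ge\alpha_E\ge p_E$ in the color of $E$. Since $\mu(X)\le1$, the average of $\lambda$ over $X$ is at least $1-\ep+\sum_Ep_E^2$. Likewise, its average over $Y$ is at least $1-\ep+\sum_Eq_E^2$. The sum of the two averages is at least $2-2\ep+2\sum_Ep_Eq_E\ge4-14\ep$.
\end{proof}

\subsection{Main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose that the theorem fails, and keep the notation of Section \ref{sec:specific}. Set
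\[
  \delta=\ep/10^4\qquad\text{and}\qquad R=\lceil25/\ep\rceil.
\]
Since $r\ge c/\gamma^3$ and $c$ is large, we have
\begin{equation}\label{eq:large}
  \delta^2r\ge10^4(R+1).
\end{equation}
Let $U_i$ be the set of vertices which are free in color $i$ and in no other color. Say that $i$ is \emph{dominant} at scale $n$ if $\mu_n(U_i)\ge\delta r$. We show that some color is dominant and then stays dominant, and we use this color to build a dense path.

\begin{claim}\label{cl:start}
At every large scale $n$, some color is dominant.
\end{claim}

\begin{proof}
Suppose first that $\mu_n(U_1\cup\dots\cup U_r)<\ep r/200$. Let $V'$ and $W'$ be the sets of vertices in $V\cap[n]$ and $W\cap[n]$ which are free in at least two colors. By \eqref{eq:nofree}, Lemma \ref{lem:four} applies to these sets. Adding the losses in the free colors, we get a pair with $\ell(x)+\ell(y)\ge8-14\ep$, contrary to \eqref{eq:loss}.

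So on one side, say $W$, the vertices of $[n]$ with exactly one free color have weight at least $\ep r/400$. By \eqref{eq:sides} and \eqref{eq:tied}, those which send tied edges to at least half of $V\cap[n]$ have weight at most $160$. If any of the others lies in $U_i$, then at least half of $V\cap[n]$ is $i$-free. Each vertex is free in at most $8$ colors, so this happens for at most $16$ colors $i$. One of them has $\mu_n(U_i)\ge(\ep r/400-160)/16\ge\delta r$.
\end{proof}

\begin{claim}\label{cl:step}
If $i$ is dominant at a large scale $n$, then it is dominant at scale $N=Rn$.
\end{claim}

\begin{proof}
By symmetry, we may assume that $Y=U_i\cap W\cap[n]$ has $w_n(Y)\ge\delta r/2\ge40R$. Let $X$ be the set of vertices in $V\cap[N]$ which are not $i$-free. A vertex of $X$ and a vertex of $Y$ have no free color in common, so every edge between them is tied. Lemma \ref{lem:tied} gives
\[
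  w_n(X)w_n(Y)\le12w_n(Y)+\tfrac12w_n(X)w_n(Y)+1.
\]
Hence $w_n(X)\le25$, and so $\mu_N(X)\le25/R\le\ep$. Every hull $C$ of color $i$ therefore has $\alpha_C(N)\le\ep$. Thus at scale $N$, every vertex of $W$ loses at least $1-\ep$ in color $i$.

Suppose that $\mu_N(U_i)<\delta r$. Let $V'$ consist of the vertices of $V\cap[N]$ which are free in color $i$ and in some other color. Let $W'$ consist of the vertices of $W\cap[N]$ which are free in some color other than $i$. By the bound on $X$ and \eqref{eq:nofree}, both $\mu_N(V\setminus V')$ and $\mu_N(W\setminus W')$ are at most $\delta r+80\le\ep r/100$. Take $x\in V'$ and $y\in W'$ from Lemma \ref{lem:four} at scale $N$.

No hull of color $i$ is relevant, since none meets $V'$. So in addition to $\lambda(y)$, the vertex $y$ loses at least $1-\ep$ in color $i$ and $1$ in a different, free color. In addition to $\lambda(x)$, the vertex $x$ loses $1$ in each of two free colors. This gives
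\[
  \ell(x)+\ell(y)\ge(4-14\ep)+(2-\ep)+2=8-15\ep,
\]
contrary to \eqref{eq:loss}.
\end{proof}

By the two claims, there are a color $i$ and a large $n_0$ such that $i$ is dominant at every scale $n_t=R^tn_0$, $t\ge0$. Choose $Y_t\subseteq U_i\cap[n_t]$ within one side so that $w_{n_t}(Y_t)\ge\delta r/2$. Let $X_t$ be the set of all vertices of $[n_t]$ on the other side. Let $B_t$ be the set of vertices of $[n_t]$ whose neighbors in $[n_t]$ along tied edges have weight more than $\delta r/20$ at scale $n_t$. By \eqref{eq:tied}, we have $w_{n_t}(B_t)\le1600/\delta$.

Let $H_t$ be the bipartite graph of color $i$ with parts $X_t\setminus B_t$ and $Y_t\setminus B_t$. An edge which meets $U_i$ and is not tied has color $i$. So by \eqref{eq:large}, at scale $n_t$ both parts of $H_t$ have weight at least $\delta r/3$, and each vertex is adjacent to all of the other part except a set of weight at most $\delta r/20$. Moreover, one of $X_t$ and $Y_t$ is contained in $X_{t+1}$, so
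\begin{equation}\label{eq:overlap}
  w_{n_t}\bigl(V(H_t)\cap V(H_{t+1})\bigr)\ge\frac{\delta r}{2}-\frac{1600(R+1)}{\delta}\ge\frac{\delta r}{4}.
\end{equation}

We construct paths $P_0,P_1,\dots$ of color $i$, each extending the previous one, such that $P_t$ lies in $[n_t]$, ends in $V(H_t)\cap V(H_{t+1})$, and has weight between $2$ and $3$ at scale $n_t$. To obtain $P_t$, start from $P_{t-1}$, or from any vertex of $H_0$ if $t=0$. This path ends in $H_t$ and has weight less than $2$ at scale $n_t$. Extend it greedily in $H_t$ until its weight first reaches $2$. By \eqref{eq:overlap}, there is an unused vertex in $V(H_t)\cap V(H_{t+1})$. Any two vertices in the same part of $H_t$ have a common neighborhood of weight at least $\delta r/5>3$, so we can reach this vertex by adding at most three new vertices. Since $n_0$ is large, the resulting path $P_t$ has weight at most $3$.

The union of the paths $P_t$ is a monochromatic path of upper density at least $2/T$. This contradicts our assumption that all monochromatic paths have upper density less than $1/T$.
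\end{proof}

\section{Open problems and concluding remarks}\label{sec:open}

\subsection{The exact value}

Our bounds on $1/\phi_r$ differ by a term which tends to $0$. We do not know whether this term is needed.

\begin{problem}
Is $\phi_r=1/(2r-8)$ for all sufficiently large $r$?
\end{problem}

\subsection{Few colors}

We have $\phi_r=1/r$ for $r\le3$ and $\phi_r<1/r$ for $r\ge9$. The remaining five cases are not decided here. When $r=8$, Example \ref{ex:main} and the blow-up of a properly colored $K_{8,8}$ give the same bound.

\begin{problem}
Is $\phi_r=1/r$ for $4\le r\le8$?
\end{problem}

\subsection{Unbalanced sides}

The sets $V_1,\dots,V_r$ in the proof of Claim \ref{cl:attach} are each contained in a monochromatic path, and the same construction applies to $W$. So every $r$-coloring of $K_{V,W}$ has a monochromatic path of upper density at least $a/r$, where $a=\max\{\bar d(V),\bar d(W)\}$ (see also \cite{DL}). Example \ref{ex:main} gives the upper bound $a/(r-4)$. When $a=1/2$, Theorem \ref{thm:lower} shows that the answer is $a/(r-4+o(1))$ as $r\to\infty$.

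\begin{problem}
Determine the constant term in this denominator when $V$ has density $a\in(1/2,1)$.
\end{problem}

\subsection{Path partitions}

Corsten, DeBiasio, and McKenney \cite{CDM} conjectured that every $r$-colored $K_{V,W}$ can be partitioned into a finite set and at most $r$ monochromatic paths. This would imply Conjecture \ref{con:DL}, so Theorem \ref{thm:upper} refutes it for $r\ge9$. For the partition statement there is also a simpler obstruction. Gy\'arf\'as found finite $r$-colored complete bipartite graphs whose vertices cannot be covered by fewer than $2r-2$ monochromatic components (see \cite{CFGLT}), and one may replace each of their vertices by an infinite set. That obstruction does not by itself rule out a single dense path.

\begin{thebibliography}{99}

\bibitem{BM} R.~A. Brualdi and J.~J. Quinn Massey, Incidence and strong edge colorings of graphs, \emph{Discrete Math.} 122 (1993), 51--58.

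\bibitem{CFGLT} G. Chen, S. Fujita, A. Gy\'arf\'as, J. Lehel, and \'A. T\'oth, Around a biclique cover conjecture, arXiv:1212.6861.

\bibitem{CDLL} J. Corsten, L. DeBiasio, A. Lamaison, and R. Lang, Upper density of monochromatic infinite paths, \emph{Adv. Comb.} (2019), arXiv:1808.03006.

\bibitem{CDM} J. Corsten, L. DeBiasio, and P. McKenney, Density of monochromatic infinite subgraphs II, \emph{Forum Math. Sigma} 13 (2025), e91, arXiv:2007.14277.

\bibitem{DL} A.~N. Day and A. Lo, Upper density of monochromatic paths in edge-coloured infinite complete graphs and bipartite graphs, arXiv:2201.08767.

\bibitem{DM} L. DeBiasio and P. McKenney, Density of monochromatic infinite subgraphs, \emph{Combinatorica} 39 (2019), arXiv:1611.05423.

\bibitem{ESSS} M. Elekes, D.~T. Soukup, L. Soukup, and Z. Szentmikl\'ossy, Decompositions of edge-colored infinite complete graphs into monochromatic paths, \emph{Discrete Math.} 340 (2017), 2053--2069.

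\bibitem{EG} P. Erd\H{o}s and F. Galvin, Monochromatic infinite paths, \emph{Discrete Math.} 113 (1993), 59--70.

\bibitem{KS} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~2}, Bolyai Soc. Math. Stud. 2 (1996), 295--352.

\bibitem{LSW} A. Lo, N. Sanhueza-Matamala, and G. Wang, Density of monochromatic infinite paths, arXiv:1808.00389.

\bibitem{L} T. \L uczak, $R(C_n,C_n,C_n)\le(4+o(1))n$, \emph{J. Combin. Theory Ser. B} 75 (1999), 174--187.

\bibitem{R} R. Rado, Monochromatic paths in graphs, \emph{Ann. Discrete Math.} 3 (1978), 191--194.

\bibitem{S} D.~T. Soukup, \emph{Colouring problems of Erd\H{o}s and Rado on infinite graphs}, Ph.D. thesis, University of Toronto, 2015.

\bibitem{Sz} E. Szemer\'edi, Regular partitions of graphs, in \emph{Probl\`emes combinatoires et th\'eorie des graphes}, Colloq. Internat. CNRS 260 (1978), 399--401.

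\end{thebibliography}

\end{document}
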